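# Critical fractional phase transitions in periodic media: any dimension, several wells, several scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides and Komilov computed the Γ-limit of one-dimensional $H^{1/2}$ double-well energies with a periodic coefficient, and predicted the form of the limit in higher dimension. We prove their prediction as a case of a more general theorem. The theorem allows finitely many vector-valued wells, anisotropic interactions, any finite number of oscillation scales, and exponents approaching the critical one at any rate. The surface tension is given by a recursion that alternates averaging and homogenization. With three wells, or with two scales, it need not be a convex combination of an averaged and a homogenized tension.

## 1. Known results

Consider
$$
\frac1{|\log\varepsilon|}\left(\frac1\varepsilon\int_\Omega W(u)\,dx+\iint_{\Omega\times\Omega}a\Big(\frac x\delta,\frac y\delta\Big)\frac{|u(x)-u(y)|^2}{|x-y|^{d+1}}\,dx\,dy\right),\qquad\Omega\subset\mathbb R^d,\tag{1.1}
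$$
where $W$ has wells $\pm1$ and $a$ is continuous, positive and periodic in both variables.

For $a\equiv1$ the Γ-limit is a multiple of the perimeter. This is due to Alberti, Bouchitté and Seppecher [ABS] for $d=1$, and to Savin and Valdinoci [SV] in general. Picerni [P] treated exponents $s\to1/2$ for $d=1$. Conti, Garroni and Müller [CGM] treated translation-invariant matrix kernels in the plane, with an infinite lattice of wells.

To my knowledge, the best result for oscillating $a$ is that of Braides and Komilov [BK]. For $d=1$ they obtain the limit
$$
8\big(\lambda\bar a+(1-\lambda)\min_ta(t,t)\big)\,\#J_u,\qquad\lambda=\min\Big\{1,\lim\frac{\log\delta}{\log\varepsilon}\Big\},\tag{1.2}
$$
where $\bar a$ is the mean of $a$ and $J_u$ is the jump set. For $d\ge2$ they state the formal expectation that the minimum is replaced by a homogenized anisotropic perimeter.

A similar convex-combination law has since been proved for Gagliardo seminorms as $s\to1$, where the limit is a Dirichlet integral [B1, B2]. For nonlocal energies on partitions, Alicandro, Fusco and Leone [AFL] proved integral representation along subsequences, and homogenization when the period and the interaction range are comparable. These results do not identify the limit of (1.1).

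This paper proves the following.

* The expectation of [BK] holds in every dimension (Corollary 2).
* There is a limit formula for several wells, several scales and all near-critical exponents (Theorem 1). This is new even for $d=1$.
* The same formula holds for fractional perimeters of partitions (Corollary 3).
* The convex-combination law fails in general (Examples 4 and 5).

The idea of selecting a good scale by pigeonholing comes from [CGM]. The splitting into interactions longer and shorter than the period is that of [BK]. The main new tool is a comparison lemma (Lemma 7). It lets us optimize an interface at one scale without changing the energy at coarser scales.

## 2. Results

### Setting

Let $d,m\ge1$, $n\ge0$ and $p>1$. Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz open set, and let $B$ be a closed ball containing $\overline\Omega$ in its interior. Put $\mathbb T=\mathbb R^d/\mathbb Z^d$ and $\mathbb X_k=B\times\mathbb T^k$. Let $\mathbb S$ be the unit sphere, with surface measure $de$ (counting measure if $d=1$). We assume the following.

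* $W:\mathbb R^m\to[0,\infty)$ is continuous, $W(\xi)\ge c|\xi|^2-C$, and $Z=\{W=0\}$ is finite with $M\ge2$ points.
* $f:\mathbb X_n\times\mathbb X_n\times\mathbb S\times\mathbb R^m\times\mathbb R^m\to[0,\infty)$ is continuous, and
$$c|\xi-\xi'|^p\le f(X,Y,e,\xi,\xi')\le C|\xi-\xi'|^p.$$
* The scales $\delta_k=\delta_k(\varepsilon)>0$ satisfy $\delta_0=1$ and $\delta_{k+1}/\delta_k\to0$ for $0\le k<n$.
* $s=s(\varepsilon)\to1/p$.

Let $\pi$ be the nearest-point projection onto $B$, and set
$$X^k_\varepsilon(x)=(\pi(x),x/\delta_1,\dots,x/\delta_k)\in\mathbb X_k,$$
$$f_\varepsilon(x,y,\xi,\xi')=f\Big(X^n_\varepsilon(x),X^n_\varepsilon(y),\tfrac{y-x}{|y-x|},\xi,\xi'\Big).$$
With $L=\int_\varepsilon^1r^{-sp}\,dr$, define on $L^2(\Omega;\mathbb R^m)$
$$
F_\varepsilon(u)=\frac1L\left(\frac1{\varepsilon^{sp}}\int_\Omega W(u)\,dx+\iint_{\Omega\times\Omega}\frac{f_\varepsilon(x,y,u(x),u(y))}{|x-y|^{d+sp}}\,dx\,dy\right).
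$$
Let $\mu=\mu_\varepsilon$ be the probability measure $L^{-1}r^{-sp}\mathbf 1_{(\varepsilon,1)}dr$. We assume, as we may along a subsequence, that the limits
$$\lambda_k=\lim_{\varepsilon\to0}\mu((\delta_k,1))$$
exist. Thus $\lambda_0=0$. Put $\lambda_{n+1}=1$ and $\alpha_k=\lambda_{k+1}-\lambda_k$. If $sp=1$, then $L=|\log\varepsilon|$ and $\lambda_k=\lim\min\{1,\log\delta_k/\log\varepsilon\}$.

### Local homogenization

For a $Z$-valued $BV$ function $v$, let $v^\pm$ be the traces on $J_v$, with the normal $\nu_v$ pointing towards $v^+$. A *density* is a continuous function $g(x,z,z',\nu)$, defined for $z\ne z'$ in $Z$, such that $g(x,z,z',\nu)=g(x,z',z,-\nu)$. Write
$$S[g](v,U)=\int_{U\cap J_v}g(x,v^-,v^+,\nu_v)\,d\mathcal H^{d-1}.$$
Apart from standard facts on $BV$ functions [AFP], we use one result from the literature.

**Theorem A** (Ambrosio–Braides [AB]; see also [BR]). *Let $g$ be a positive density, $\mathbb Z^d$-periodic in $x$. Let $Q_\nu$ be a centred unit cube with a face normal to $\nu$. Let $v_{z,z',\nu}$ equal $z'$ on $\{x\cdot\nu>0\}$ and $z$ elsewhere. Then*
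$$Hg(z,z',\nu)=\lim_{T\to\infty}T^{1-d}\inf\big\{S[g](v,TQ_\nu):v=v_{z,z',\nu}\text{ near }\partial(TQ_\nu)\big\}$$
*exists, is a density, and is unchanged if $g$ is translated in $x$. For every bounded Lipschitz open set $U$, the functionals $S[g(T\,\cdot)](\cdot,U)$ Γ-converge in $L^1(U;Z)$ to $S[Hg](\cdot,U)$ as $T\to\infty$.*

In particular $S[Hg](\cdot,U)$ is lower semicontinuous. If $g$ does not depend on $x$, it is the lower semicontinuous envelope of $S[g](\cdot,U)$.

The operator $H$ is monotone, positively homogeneous, and fixes constants. Hence, if $g$ depends continuously on parameters in a compact set, so does $Hg$. We write $H_k$ for $H$ acting on the variable $x_k$, with $x_0,\dots,x_{k-1}$ frozen, and we put $H0=0$.

### The main theorem

Define $f_k(x_0,\dots,x_k,e,z,z')$ from $f(X,Y,e,z,z')$ as follows. For $j\le k$, set $y_j=x_j$. For $j>k$, average over $x_j$ and $y_j$ independently. For a function $g(x,e,z,z')$ put
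$$\gamma[g](x,z,z',\nu)=\int_{\mathbb S}\big(g(x,e,z,z')(e\cdot\nu)_++g(x,e,z',z)(e\cdot\nu)_-\big)\,de,$$
and let $\gamma_k=\gamma[f_k]$. Define densities $\psi_k$ on $\mathbb X_k$ by
$$
\boxed{\ \psi_n=\alpha_n\gamma_n,\qquad\psi_k=\alpha_k\gamma_k+H_{k+1}\psi_{k+1}\quad(k=n-1,\dots,0).\ }\tag{2.1}
$$

**Theorem 1.**

(i) *If $\varepsilon\to0$ along a sequence and $\sup F_\varepsilon(u_\varepsilon)<\infty$, then a subsequence of $u_\varepsilon$ converges in $L^2$ to an element of $BV(\Omega;Z)$.*

(ii) *$F_\varepsilon$ Γ-converges in $L^2(\Omega;\mathbb R^m)$ to the lower semicontinuous envelope $F$ of the functional equal to $S[\psi_0](u,\Omega)$ on $BV(\Omega;Z)$ and to $+\infty$ elsewhere. If $f$ does not depend on $x_0,y_0$, then*
$$F(u)=\int_{\Omega\cap J_u}H\psi_0(u^-,u^+,\nu_u)\,d\mathcal H^{d-1},\qquad u\in BV(\Omega;Z).$$

Let $\omega_j$ be the volume of the unit ball of $\mathbb R^j$, with $\omega_0=1$. Then $\int_{\mathbb S}|e\cdot\nu|\,de=2\omega_{d-1}$.

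**Corollary 2.** *In every dimension, the functionals (1.1) Γ-converge to*
$$8\omega_{d-1}\int_{\Omega\cap J_u}\big(\lambda\bar a+(1-\lambda)\varphi(\nu_u)\big)\,d\mathcal H^{d-1},\qquad u\in BV(\Omega;\{\pm1\}),$$
*where $\varphi=Hg$ for the density $g(x)=a(x,x)$.*

*Proof.* Here $\gamma_0=8\omega_{d-1}\bar a$ and $\gamma_1=8\omega_{d-1}a(x_1,x_1)$. So the displayed functional is $S[\psi_0](u,\Omega)$. It is a sum of two lower semicontinuous functionals, and therefore equals its envelope. ∎

For $d=1$ we have $\varphi=\min_ta(t,t)$, and we recover (1.2).

**Corollary 3.** *Let $\sigma\uparrow1$, let the separated scales $\delta_k$ depend on $\sigma$, and suppose that $1-\delta_k^{1-\sigma}\to\lambda_k$. Define $f_\sigma$ in the same way as $f_\varepsilon$. On $L^1(\Omega;Z)$, the functionals*
$$(1-\sigma)\iint_{\Omega\times\Omega}\frac{f_\sigma(x,y,v(x),v(y))}{|x-y|^{d+\sigma}}\,dx\,dy$$
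*Γ-converge to the functional $F$ of Theorem 1.*

The proof is at the end of Section 6.

In the next two examples $d=1$. There $Hg(z,z')$ is the shortest-path distance on $Z$ for the edge lengths $\min_xg(x,\cdot,\cdot)$.

**Example 4 (three wells, one scale).** Let $Z=\{z_1,z_2,z_3\}=\{(0,0),(1,0),(1,1)\}$ and $\lambda=\lambda_1$. With $h=\xi-\xi'$, let
$$f=h_1^2+h_2^2+\big(\tfrac12+\cos2\pi x_1\big)h_1h_2.$$
Then $\psi_0(z_1,z_2)=\psi_0(z_2,z_3)=2$ and $\psi_0(z_1,z_3)=5\lambda+3(1-\lambda)$. The limit tension between $z_1$ and $z_3$ is
$$\min\{3+2\lambda,\,4\}.$$
For $0<\lambda<1$ this is strictly larger than $3+\lambda$, the convex combination of its values at $\lambda=0$ and $\lambda=1$. For $\lambda>1/2$ it is optimal to insert a layer of the phase $z_2$.

**Example 5 (two wells, two scales).** Let $Z=\{\pm1\}$ and
$$f=\big(3+\sin^2(\pi x_1)(1+2\cos2\pi x_2)\big)|\xi-\xi'|^2.$$
The coefficient has mean $3+\sin^2\pi x_1$ and minimum $3-\sin^2\pi x_1$ with respect to $x_2$. So (2.1) gives the tension
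$$8\big(3+\tfrac12\lambda_1+\min\{0,\,2\lambda_2-\lambda_1-1\}\big),$$
which is not affine in $(\lambda_1,\lambda_2)$.

These examples show that the different ranges of interaction cannot be minimized separately.

## 3. Preliminaries

All statements about $\varepsilon\to0$ also apply along sequences. We write $a\ll b$ for $a/b\to0$.

### The measure of scales

Let $\beta=\max\{1,\varepsilon^{1-sp}\}/L$ and $b=|1-sp|$. Then $\beta=b/(1-\varepsilon^b)$, read as $1/|\log\varepsilon|$ if $b=0$. Since $t/(1-e^{-t})\le1+t$,
$$\mu(dr)\le\beta\,\frac{dr}r,\qquad\beta\le|1-sp|+\frac1{|\log\varepsilon|}\to0.\tag{3.1}$$

### Partitions

Put
$$P(v,U)=\mathcal H^{d-1}(J_v\cap U),\qquad\Delta(v,w;U)=|\{v\ne w\}\cap U|.$$
In all such notation we omit $U$ when $U=\mathbb R^d$. Let $\mathcal P=\{v\in BV_{\rm loc}(\mathbb R^d;Z):P(v)<\infty\}$. A family $(v_\varepsilon)\subset\mathcal P$ is called *bounded* if $\limsup P(v_\varepsilon)<\infty$.

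If $U$ is bounded and Lipschitz, every $v\in BV(U;Z)$ has an extension in $\mathcal P$ with $P(v,\partial U)=0$. To see this, identify $Z$ with $\{1,\dots,M\}$ and take a real-valued $BV$ extension whose derivative does not charge $\partial U$ [AFP, Proposition 3.21]. Then round it at suitable levels, using the coarea formula.

Let $U^\rho$ be the open $\rho$-neighbourhood of $U$. We use the standard translation estimate
$$|\{x\in U:v(x+h)\ne v(x)\}|\le|h|\,P(v,U^\rho)\qquad(|h|<\rho).\tag{3.2}$$

### Interactions at one distance

Let $g(x,e,z,z')\ge0$ be bounded and continuous, and zero for $z=z'$. Put
$$N_r[g](v,U)=\frac1r\int_U\int_{\mathbb S}g(x,e,v(x),v(x+re))\,de\,dx.$$
For $r<\rho$ we have
$$N_r[g](v,U)\le C\|g\|_\infty P(v,U^\rho),\qquad|N_r[g](v)-N_r[g](w)|\le C\|g\|_\infty\frac{\Delta(v,w)}r.\tag{3.3}$$
Define the perimeter seen at distance $r$, and its defect, by
$$T_r=\frac1{2\omega_{d-1}}N_r[\mathbf 1_{z\ne z'}],\qquad D_r(v)=P(v)-T_r(v).$$
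Let $Q=(-\frac12,\frac12)^d$.

**Lemma 6.**

(a) *If $U$ is open, $v_j\to v$ in $L^1_{\rm loc}(U)$, $v\in BV_{\rm loc}(U;Z)$ and $r_j\to0$, then $\liminf T_{r_j}(v_j,U)\ge P(v,U)$.*

(b) *For $v\in\mathcal P$ we have $D_r(v)\ge0$ and*
$$\big|N_r[g](v)-S[\gamma[g]](v)\big|\le C\|g\|_\infty D_r(v)+C\,\mathrm{osc}_r(g)\,P(v),$$
*where $\mathrm{osc}_r(g)=\sup_{|x-x'|\le r}\|g(x,\cdot)-g(x',\cdot)\|_\infty$.*

(c) *If $g$ does not depend on $x$, $v\in\mathcal P$ and $P(v,\partial Q)=0$, then*
$$\limsup_{r\to0}N_r[g](v,Q)\le S[\gamma[g]](v,Q).$$

*Proof.* (a) We have $\mathbf 1_{z\ne z'}=\frac12\sum_{y\in Z}|\mathbf 1_{z=y}-\mathbf 1_{z'=y}|$. For fixed $e$, the difference quotients of $\mathbf 1_{\{v_j=y\}}$ converge to $\partial_e\mathbf 1_{\{v=y\}}$ in distributions on $U$. Moreover,
$$\frac12\sum_y|\partial_e\mathbf 1_{\{v=y\}}|(U)=\int_{J_v\cap U}|e\cdot\nu_v|\,d\mathcal H^{d-1}.$$
The claim follows from lower semicontinuity of the total variation and Fatou's lemma in $e$.

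(b) Let $\mathsf n(x,e)$ be the number of jumps of $t\mapsto v(x+te)$ in $(0,r)$. Let $\Sigma(x,e)$ be the sum, over these jumps, of $g(x+te,e,z,z')$, where $z,z'$ are the left and right values at $t$. Slicing [AFP, §3.11] and Fubini's theorem give
$$\frac1r\iint\mathsf n\,dx\,de=2\omega_{d-1}P(v),\qquad\frac1r\iint\Sigma\,dx\,de=S[\gamma[g]](v).$$
Therefore
$$2\omega_{d-1}D_r(v)=\frac1r\iint\big(\mathsf n-\mathbf 1_{v(x)\ne v(x+re)}\big)\ge\frac1{2r}\iint\mathsf n\,\mathbf 1_{\mathsf n\ge2}.$$
The quantity $|\Sigma-g(x,e,v(x),v(x+re))|$ vanishes if $\mathsf n=0$. It is at most $\mathrm{osc}_r(g)$ if $\mathsf n=1$, and at most $\mathsf n\|g\|_\infty$ if $\mathsf n\ge2$. Integrating proves (b).

(c) By (a) and (b), $D_r(v)\to0$. Apply (b) to $\zeta(x)g$, where $\zeta\in C_c(\mathbb R^d)$ and $\zeta\ge\mathbf 1_Q$. Then let $\zeta\downarrow\mathbf 1_{\overline Q}$. ∎

## 4. The comparison lemma

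An *energy of range $\rho$* assigns to each $v\in BV_{\rm loc}(\mathbb R^d;Z)$ a nonnegative Borel measure $\Phi(v,\cdot)$ such that, for each Borel set $U$:

* $\Phi(v,U)$ depends only on $v|_{U^\rho}$;
* $\Phi(v,U)\le CP(v,U^\rho)$.

Thus $S[g]$ has every positive range, and $N_r[g]$ has every range larger than $r$.

The *blow-up* of $\Phi$ at centre $y$ and scale $R$ is
$$\widetilde\Phi(v,U)=R^{1-d}\,\Phi\big(v((\cdot-y)/R),\,y+RU\big).$$

**Lemma 7.** *Let $\Phi_\varepsilon,\Psi_\varepsilon$ be energies of range $\rho_\varepsilon$, with $C$ independent of $\varepsilon$. Assume that $\Phi_\varepsilon(v,\cdot)\ge cP(v,\cdot)$ for a fixed $c>0$. Let $R_\varepsilon\gg\rho_\varepsilon$, and put $t=\rho_\varepsilon/R_\varepsilon$ and $Q_\varepsilon=(1-2t)Q$. Suppose that the blow-ups at scale $R_\varepsilon$ satisfy the following condition.*

> **(C)** *Take any sequence $\varepsilon\to0$, any centres $y_\varepsilon$, and any $v_\varepsilon\to v$ in $L^1(Q;Z)$ with $\sup P(v_\varepsilon,Q)<\infty$. Then along a subsequence there are $w_\varepsilon\in BV(Q;Z)$, converging to $v$ in $L^1(Q)$, such that*
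> $$\limsup\widetilde\Phi_\varepsilon(w_\varepsilon,Q_\varepsilon)\le\liminf\widetilde\Psi_\varepsilon(v_\varepsilon,Q_\varepsilon).$$

*Then for every bounded family $(v_\varepsilon)$ there is a bounded family $(w_\varepsilon)$ with*
$$\Delta(v_\varepsilon,w_\varepsilon)=o(R_\varepsilon),\qquad\Phi_\varepsilon(w_\varepsilon)\le\Psi_\varepsilon(v_\varepsilon)+o(1).$$

*Proof.* Fix $\eta\in(0,\frac14)$.

*Step 1: a uniform statement on one cube.* We claim that for all small $\varepsilon$, all centres and all $v\in BV(Q;Z)$, there is $w\in BV(Q;Z)$ with
$$\widetilde\Phi_\varepsilon(w,Q_\varepsilon)\le\widetilde\Psi_\varepsilon(v,Q_\varepsilon)+\eta P(v,Q),\qquad\Delta(v,w;Q)\le\eta^2P(v,Q).\tag{4.1}$$

If $P(v,Q)\ge\eta^{-2}$, any constant $w$ works.

If $P(v,Q)\le c_\eta$, with $c_\eta>0$ small enough, take for $w$ the most frequent value of $v$. For $d\ge2$ the relative isoperimetric inequality gives $\Delta(v,w;Q)\le CP(v,Q)^{d/(d-1)}$, which suffices. For $d=1$ the function $v$ is itself constant.

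So a sequence of counterexamples with $\varepsilon\to0$ would satisfy $c_\eta\le P(v_\varepsilon,Q)\le\eta^{-2}$. A subsequence converges in $L^1(Q)$. The functions $w_\varepsilon$ given by (C) then satisfy (4.1) eventually, a contradiction.

*Step 2: gluing.* Let $v\in\mathcal P$, take $\varepsilon$ small enough that (4.1) holds and $6t<\eta$, and drop the index $\varepsilon$. Consider a cubic grid of side $R$ with centres $y_i$, and write $K_i(\tau)=y_i+\tau RQ$. By averaging over translations of the grid, we can arrange that
$$P\Big(v,\mathbb R^d\setminus\bigcup_iK_i(1-2\eta)\Big)\le2d\eta P(v).\tag{4.2}$$
Put $P_i=P(v,K_i(1))$. Step 1 gives functions $w_i$ on $K_i(1)$ with
$$\Phi(w_i,K_i(1-2t))\le\Psi(v,K_i(1-2t))+\eta P_i,\qquad\Delta(v,w_i;K_i(1))\le\eta^2RP_i.$$
By coercivity, $P(w_i,K_i(1-2t))\le CP_i$.

A given point lies in $(\partial K_i(\tau))^{2\rho}$ only for $\tau$ in an interval of length at most $8t$. Averaging over $\tau\in(1-2\eta,1-\eta)$, we find a cube $U_i=K_i(\tau_i)$ with
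$$\mathcal H^{d-1}(\partial U_i\cap\{v\ne w_i\})+P\big(w_i,(\partial U_i)^{2\rho}\big)\le C(\eta+t/\eta)P_i.\tag{4.3}$$
We may also require that the traces of $v$ and $w_i$ on $\partial U_i$ equal their restrictions.

Set $w=w_i$ on each $U_i$, and $w=v$ elsewhere. Let
$$U_i'=\{x\in U_i:\operatorname{dist}(x,\partial U_i)\ge\rho\},\qquad Y=\mathbb R^d\setminus\bigcup_iU_i'.$$
Then $\Phi(w,U_i')=\Phi(w_i,U_i')$. By (4.2) and (4.3),
$$\Phi(w,Y)\le CP(w,Y^\rho)\le C(\eta+t/\eta)P(v).$$
Summing, we obtain
$$\Phi(w)\le\Psi(v)+C(\eta+t/\eta)P(v),\qquad\Delta(v,w)\le\eta^2RP(v),$$
with $C$ independent of $\eta$.

Apply this to $v_\varepsilon$, and let $\eta\to0$ sufficiently slowly as $\varepsilon\to0$. The resulting family is bounded by coercivity. ∎

## 5. The sharp-interface problem

Let $q$ be the largest index with $\lambda_q<1$. Then $\psi_k=0$ for $k>q$, and $\psi_k\ge c>0$ for $k\le q$.

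For $\ell\in(\lambda_q,1]$, define $r_\ell\in[\varepsilon,1)$ by $\mu((r_\ell,1))=\ell$. Thus $r_1=\varepsilon$. By (3.1),
$$r_{\ell'}\ll r_\ell\ll1\qquad(\ell<\ell').\tag{5.1}$$
For $Z$-valued $v$, put
$$G^\ell_\varepsilon(v;U)=\frac1L\iint_{\{x,y\in U,\ r_\ell<|x-y|<1\}}\frac{f_\varepsilon(x,y,v(x),v(y))}{|x-y|^{d+sp}}\,dx\,dy.$$
By (3.2), $G^\ell_\varepsilon(v)\le CP(v)$.

Let $\psi_k^\ell$ be given by (2.1) with $\alpha_q=1-\lambda_q$ replaced by $\ell-\lambda_q$. Monotonicity and homogeneity of $H$ give
$$\psi_0^\ell\ge\frac{\ell-\lambda_q}{1-\lambda_q}\,\psi_0,\qquad\psi^1_0=\psi_0.\tag{5.2}$$
Inside $S[\cdot]$ and $N_r[\cdot]$, a function on $\mathbb X_k$ is always evaluated at $X^k_\varepsilon(x)$.

**Proposition 8.**

(a) *For every bounded family $(v_\varepsilon)$ there is a bounded family $(w_\varepsilon)$ with $\Delta(v_\varepsilon,w_\varepsilon)\to0$ and*
$$S[\psi_0^\ell](w_\varepsilon)\le G^\ell_\varepsilon(v_\varepsilon)+o(1).$$

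(b) *For every $u\in\mathcal P$ and $\eta>0$ there is a bounded family $(v_\varepsilon)$ with $\Delta(u,v_\varepsilon)\to0$ and*
$$G^\ell_\varepsilon(v_\varepsilon)\le(1+\eta)S[\psi_0^\ell](u)+o(1).$$

The rest of this section proves the proposition. We fix $\ell$, write $\alpha_q=\ell-\lambda_q$, and drop the superscript on $\psi_k^\ell$. Put $\theta_k=H_{k+1}\psi_{k+1}$ for $k<q$, and $\theta_q=0$. Thus $\psi_k=\alpha_k\gamma_k+\theta_k$.

### 5.1. Splitting into bands

Choose $\kappa=\kappa(\varepsilon)\to\infty$ so slowly that $\kappa^2\beta\to0$ and $\kappa^4\delta_{k+1}\le\delta_k$ for all $k<n$. With $\delta_{n+1}=0$, define for $0\le k\le q$
$$I_k=(a_k,b_k),\qquad a_k=\max\{r_\ell,\kappa\delta_{k+1}\},\qquad b_k=\delta_k/\kappa^2.$$
For small $\varepsilon$ these are disjoint subintervals of $(r_\ell,1)$. By (3.1), $\mu(I_k)\to\alpha_k$. Since $\sum_{k\le q}\alpha_k=\ell$, their complement in $(r_\ell,1)$ has $\mu$-measure $o(1)$. Set
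$$A_k(v,U)=\int_{I_k}N_r[f_k](v,U)\,d\mu(r).$$

**Lemma 9.** *For every bounded family, $G^\ell_\varepsilon(v_\varepsilon)=\sum_{k=0}^qA_k(v_\varepsilon)+o(1)$.*

*Proof.* By (3.2), distances outside $\bigcup I_k$ contribute $o(1)$.

Fix $k$ and $z\ne z'$. Put $E=\{v_\varepsilon=z\}$, $E'=\{v_\varepsilon=z'\}$, $\hat h=h/|h|$, and
$$K(h)=L^{-1}|h|^{-d-sp}\mathbf 1_{I_k}(|h|),\qquad\phi(x,y,e)=f(X^n_\varepsilon(x),X^n_\varepsilon(y),e,z,z').$$
On the annulus $\{|h|\in I_k\}$ we have $K\le\beta|h|^{-d-1}$ and $|\nabla K|\le C\beta|h|^{-d-2}$. Hence, for $|h_0|\le a_k/2$,
$$\int|h|K\,dh\le C,\qquad\int K\,dh\le\frac C{a_k},\qquad\int|h|\,|K(h+h_0)-K(h)|\,dh\le C\frac{|h_0|}{a_k}.\tag{5.3}$$
The first bound uses $\mu(I_k)\le1$. The last includes the layers of thickness $|h_0|$ around the two boundary spheres.

For vectors $\sigma,\tau$ of length at most $C\delta_{k+1}\le Ca_k/\kappa$, let
$$J(\sigma,\tau)=\iint\mathbf 1_E(x)\mathbf 1_{E'}(x+h)\,K(h)\,\phi(x+\sigma,x+h+\tau,\hat h)\,dx\,dh.$$
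The contribution of $(k,z,z')$ to $G_\varepsilon^\ell$ is $J(0,0)$. A change of variables gives, with $h'=h+\sigma-\tau$,
$$J(\sigma,\tau)=\iint\mathbf 1_E(x-\sigma)\mathbf 1_{E'}(x+h-\tau)\,K(h')\,\phi(x,x+h,\widehat{h'})\,dx\,dh.$$
By (3.2) and (5.3), removing the shifts from the two indicator functions costs $O(1/\kappa)$. Next use
$$\int\mathbf 1_E(x)\mathbf 1_{E'}(x+h)\,dx\le C|h|.$$
Together with (5.3), this shows that replacing $K(h')$ by $K(h)$ costs $O(1/\kappa)$. Replacing $\widehat{h'}$ by $\hat h$ then costs $o(1)$, by uniform continuity. Thus $J(\sigma,\tau)=J(0,0)+o(1)$ uniformly.

Now take $\sigma=\sum_{j=k+1}^n\delta_j\sigma_j$ and $\tau=\sum_{j=k+1}^n\delta_j\tau_j$, where all $\sigma_j,\tau_j$ are independent and uniform in $Q$. For $j>k$,
$$\frac{x+\sigma}{\delta_j}=\sigma_j+\frac1{\delta_j}\Big(x+\sum_{k<i<j}\delta_i\sigma_i\Big)+o(1).$$
Without the $o(1)$ terms, these variables are independent and uniform in $\mathbb T$, by successive conditioning. The same holds for $x+h+\tau$, independently.

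The components of index $j\le k$ of $X_\varepsilon^n(x+\sigma)$ and $X_\varepsilon^n(x+h+\tau)$ differ by $o(1)$ from those of $X_\varepsilon^n(x)$, because $|h|,|\sigma|,|\tau|\ll\delta_k$. Hence, uniformly,
$$\mathbb E\,\phi(x+\sigma,x+h+\tau,\hat h)=f_k(X^k_\varepsilon(x),\hat h,z,z')+o(1).$$
Take the expectation of $J(\sigma,\tau)$, pass to polar coordinates, and sum over $k,z,z'$. ∎

### 5.2. Three replacement steps

In each application of Lemma 7 we will have $R_\varepsilon\ll\delta_k$. To verify (C), we pass to a subsequence along which
$$X^n_\varepsilon(y_\varepsilon)\to(x_0,\dots,x_n),$$
and put $X=(x_0,\dots,x_k)$. In the blown-up energies, the variables of index at most $k$ can then be frozen at $X$, at the cost of a factor $1+o(1)$. Lower bounds on $Q_\varepsilon$ are obtained by working on $\tau Q$ and letting $\tau\uparrow1$.

**Lemma 10 (homogenizing one scale).** *Let $k<q$, and let $(\Phi,\Psi)$ be the pair $S[\psi_{k+1}]$, $S[\theta_k]$ in either order. For every bounded family $(v_\varepsilon)$ there is a bounded family $(w_\varepsilon)$ with*
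$$\Delta(v_\varepsilon,w_\varepsilon)=o(\kappa\delta_{k+1}),\qquad\Phi(w_\varepsilon)\le\Psi(v_\varepsilon)+o(1).$$

*Proof.* Take $R=\kappa\delta_{k+1}$ and any range $\rho\ll R$. The frozen blown-up densities are $\psi_{k+1}(X,x_{k+1}+\kappa x,\cdot)$ and $\theta_k(X,\cdot)$. By Theorem A, both energies Γ-converge to $S[\theta_k(X,\cdot)]$ on every cube. So (C) holds in both orders, and Lemma 7 applies. ∎

**Lemma 11 (upper bound in one band).** *Let $k\le q$ and $\eta>0$. For every bounded family $(v_\varepsilon)$ there is a bounded family $(w_\varepsilon)$ with $\Delta(v_\varepsilon,w_\varepsilon)=o(\delta_k)$ and*
$$A_k(w_\varepsilon)+S[\theta_k](w_\varepsilon)\le(1+\eta)S[\psi_k](v_\varepsilon)+o(1).$$

*Proof.* We apply Lemma 7 with $\rho=b_k$, $R=\delta_k/\kappa$ and
$$\Phi=A_k+S[\theta_k]+\eta S[\psi_k],\qquad\Psi=(1+\eta)S[\psi_k].$$
The last term in $\Phi$ ensures coercivity.

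To check (C), let $g=(1+\eta)\psi_k(X,\cdot)$, a density independent of position. Take a fixed $w\in BV(Q;Z)$, extended so that $P(w,\partial Q)=0$. The blow-up of $N_r$ is $N_{r/R}$, and $r/R\le1/\kappa$ on $I_k$. So Lemma 6(c) gives
$$\limsup\widetilde\Phi_\varepsilon(w,Q_\varepsilon)\le S[g](w,Q).$$
Let $v_\varepsilon\to v$ be as in (C). By the relaxation case of Theorem A and a diagonal argument, there are $w_\varepsilon\to v$ with
$$\limsup\widetilde\Phi_\varepsilon(w_\varepsilon,Q_\varepsilon)\le S[Hg](v,Q).$$
The same theorem gives $S[Hg](v,Q)\le\liminf\widetilde\Psi_\varepsilon(v_\varepsilon,Q_\varepsilon)$. ∎

The converse step requires a single partition that realizes the energy of the band and does not increase $S[\theta_k]$.

**Lemma 12 (lower bound in one band).** *Let $k\le q$. For every bounded family $(v_\varepsilon)$ there is a bounded family $(w_\varepsilon)$ with $\Delta(v_\varepsilon,w_\varepsilon)=o(\delta_k)$ and*
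$$S[\psi_k](w_\varepsilon)\le A_k(v_\varepsilon)+S[\theta_k](v_\varepsilon)+o(1).$$

*Proof.* If $\alpha_k=0$, take $w_\varepsilon=v_\varepsilon$. Otherwise fix $\eta>0$, write $v=v_\varepsilon$, and put
$$\Theta=S[\theta_k]+\eta P,\qquad V(t)=\inf_{w\in\mathcal P}\Big\{\Theta(w)+\frac{\Delta(v,w)}t\Big\}.$$

*Step 1: a good scale.* The function $V$ is nonincreasing, and $0\le V\le\Theta(v)\le C$. Therefore
$$\int_0^\infty\big(V(t)-V(2t)\big)\frac{dt}t\le C.$$
By (3.1), the set of $r$ with $V(\kappa r)-V(2\kappa r)>\kappa^{-2}$ has $\mu$-measure at most $C\beta\kappa^2=o(1)$. Since $\mu(I_k)\to\alpha_k>0$, we can choose $r=r(\varepsilon)\in I_k$ such that, with $R=\kappa r$,
$$V(R)-V(2R)\le\kappa^{-2},\qquad\alpha_kN_r[f_k](v)\le A_k(v)+o(1).\tag{5.4}$$
Note that $r\ll R\ll\delta_k$. Choose $w=w_\varepsilon$ with
$$\Theta(w)+\Delta(v,w)/R\le V(R)+\kappa^{-2}.\tag{5.5}$$
Testing $V(2R)$ with $w$ gives $V(2R)\le V(R)+\kappa^{-2}-\Delta(v,w)/(2R)$. Hence
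$$\Delta(v,w)\le4R\kappa^{-2}=4r/\kappa,\qquad\Theta(w)\le\Theta(v)+o(1).\tag{5.6}$$
In particular $(w_\varepsilon)$ is bounded.

*Step 2: $D_r(w)\to0$.* We apply Lemma 7 at scale $R$, with range $2r$, to
$$\Phi=\Theta,\qquad\Psi=S[\theta_k]+\eta T_r.$$
Condition (C) holds with the constant recovery sequence. This follows from Lemma 6(a) and the lower semicontinuity of $S[\theta_k(X,\cdot)]$.

Applied to the family $(w_\varepsilon)$, Lemma 7 gives $w'$ with $\Delta(w,w')=o(R)$ and
$$\Theta(w')\le\Psi(w)+o(1)=\Theta(w)-\eta D_r(w)+o(1).$$
Testing $V(R)$ with $w'$ and using (5.5), we get
$$V(R)\le V(R)-\eta D_r(w)+o(1).$$
Thus $D_r(w)\to0$.

*Step 3: conclusion.* Since $r\ll\delta_k$, Lemma 6(b) and Step 2 give the first equality below. The second follows from (3.3) and (5.6):
$$S[\gamma_k](w)=N_r[f_k](w)+o(1)=N_r[f_k](v)+o(1).$$
Combining this with (5.4) and (5.6), we obtain
$$S[\psi_k](w)\le A_k(v)+S[\theta_k](v)+\eta P(v)+o(1).$$
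Now let $\eta\to0$ sufficiently slowly. The family stays bounded because $\psi_k\ge c$, and $\Delta(v,w)\le4\delta_k/\kappa^3$ throughout. ∎

### 5.3. Proof of Proposition 8

For $0\le k\le q$, put
$$\mathcal E_k=\sum_{j<k}A_j+S[\psi_k],\qquad\mathcal E_k'=\sum_{j\le k}A_j+S[\theta_k].$$
Consider the chain
$$\mathcal E_0,\ \mathcal E_0',\ \mathcal E_1,\ \mathcal E_1',\ \dots,\ \mathcal E_q,\ \mathcal E_q'.$$
Its first term is $S[\psi_0]$. By Lemma 9, its last term equals $G^\ell_\varepsilon+o(1)$ on bounded families.

For $j<k$, the energy $A_j$ involves only distances $r\ge\kappa\delta_k$. By (3.3), a modification on a set of measure $o(\kappa\delta_k)$ therefore changes $A_0,\dots,A_{k-1}$ by $o(1)$. So the three lemmas allow the following moves between bounded families.

* Lemma 10 passes between $\mathcal E_k'$ and $\mathcal E_{k+1}$, in either direction, with an increase of at most $o(1)$.
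* Lemma 12 passes from $\mathcal E_k'$ to $\mathcal E_k$, with an increase of at most $o(1)$.
* Lemma 11 passes from $\mathcal E_k$ to $\mathcal E_k'$, with an increase of at most a factor $1+\eta$, plus $o(1)$.

Each move changes the function on a set of measure $o(1)$. Running through the chain from right to left proves (a). Running from left to right, starting from the constant family $u$, proves (b) with the factor $(1+\eta)^{q+1}$. This suffices because $\eta$ is arbitrary. ∎

**Weights.** If $\zeta$ is positive and continuous on $B$, then $\zeta(x_0)f$ satisfies our hypotheses. By homogeneity of $H$, its densities are $\zeta(x_0)\psi_k^\ell$. We use this to localize Proposition 8.

## 6. Proof of Theorem 1

### 6.1. Reduction to partitions, and compactness

Let $\sup F_\varepsilon(u_\varepsilon)<\infty$, and fix $\lambda_q<\ell<\ell_1<\ell_2<\ell_3<1$. Let $\chi_\varepsilon(x)$ be a point of $Z$ nearest to $u_\varepsilon(x)$, chosen measurably.

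For each $\tau>0$ we have $\operatorname{dist}^2(\xi,Z)\le C_\tau W(\xi)$ whenever $\operatorname{dist}(\xi,Z)>\tau$. Also
$$\varepsilon^{sp}L=\int_\varepsilon^1(\varepsilon/r)^{sp}\,dr\to0.$$
Hence
$$|\{|u_\varepsilon-\chi_\varepsilon|>\tau\}|\le C_\tau\varepsilon^{sp}L,\qquad\|u_\varepsilon-\chi_\varepsilon\|_{L^2}\to0.$$

Pairs with a point in $\{|u_\varepsilon-\chi_\varepsilon|>\tau\}$ contribute at most $C_\tau(\varepsilon/r_{\ell_3})^{sp}$ to $G_\varepsilon^{\ell_3}(\chi_\varepsilon;\Omega)$. This is $o(1)$ by (5.1). For all other pairs,
$$f_\varepsilon(x,y,\chi_\varepsilon(x),\chi_\varepsilon(y))\le(1+\omega(\tau))f_\varepsilon(x,y,u_\varepsilon(x),u_\varepsilon(y)),$$
where $\omega(\tau)\to0$ as $\tau\to0$. Indeed, the left side vanishes if the two wells coincide. Otherwise we use the positivity and local uniform continuity of $f$. Since $\tau$ is arbitrary,
$$G^{\ell_3}_\varepsilon(\chi_\varepsilon;\Omega)\le F_\varepsilon(u_\varepsilon)+o(1).\tag{6.1}$$

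Define $c_0$ by $\omega_dc_0^d=1/(2M)$, and put
$$\Lambda(r)=r^{-d-1}\big|\{(x,y)\in\Omega^2:\ c_0r<|x-y|<2\sqrt d\,r,\ \chi_\varepsilon(x)\ne\chi_\varepsilon(y)\}\big|.$$
By Fubini's theorem and (5.1),
$$\int_{r_{\ell_2}}^{r_{\ell_1}}\Lambda\,d\mu\le CG_\varepsilon^{\ell_3}(\chi_\varepsilon;\Omega)\le C.$$
This interval has $\mu$-measure $\ell_2-\ell_1$. So it contains some $r$ with $\Lambda(r)\le C$.

On each cube of the grid of side $r$ that is contained in $\Omega$, let $\hat v_\varepsilon$ be the most frequent value of $\chi_\varepsilon$. For any point $x$, the part of such a cube where $\chi_\varepsilon=\hat v_\varepsilon$, and which lies at distance more than $c_0r$ from $x$, has measure at least $r^d/(2M)$. This has two consequences.

* Within these cubes, the set $\{\chi_\varepsilon\ne\hat v_\varepsilon\}$ has measure at most $2Mr\Lambda(r)$.
* Two adjacent cubes with different values of $\hat v_\varepsilon$ contribute at least $r^{d-1}/(2M^2)$ to $\Lambda(r)$.

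Thus, for each open $U\Subset\Omega$ and small $\varepsilon$,
$$P(\hat v_\varepsilon,U)\le C,\qquad\Delta(\hat v_\varepsilon,\chi_\varepsilon;U)\le Cr_{\ell_1}=o(r_\ell),\tag{6.2}$$
with $C$ independent of $U$. Compactness in $BV$ and a diagonal argument give a subsequence of $\chi_\varepsilon$ converging in measure to some $u\in BV(\Omega;Z)$. Since $\chi_\varepsilon$ is uniformly bounded, $u_\varepsilon\to u$ in $L^2$. This proves (i).

### 6.2. The lower bound

Let $u_\varepsilon\to u$ in $L^2$. We may assume that $F_\varepsilon(u_\varepsilon)$ has a finite limit, so that $u\in BV(\Omega;Z)$.

Fix $\zeta\in C_c^\infty(\Omega;[0,1])$ and a Lipschitz open set $U$ with $\operatorname{supp}\zeta\subset U\Subset\Omega$. Let $v_\varepsilon$ equal $\hat v_\varepsilon$ in $U$ and a fixed well outside $U$. By (6.2), this is a bounded family.

For $\eta>0$, consider $G_\varepsilon^\ell(v_\varepsilon)$ with $f$ replaced by $(\zeta(x_0)+\eta)f$.

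* The term containing $\eta$ is at most $C\eta P(v_\varepsilon)$.
* In the term containing $\zeta$, pairs with $y\notin U$ contribute $O(1/L)=o(1)$.
* For the remaining pairs, replacing $v_\varepsilon$ by $\chi_\varepsilon$ costs at most $C\Delta(v_\varepsilon,\chi_\varepsilon;U)/r_\ell=o(1)$.

By (6.1) and Proposition 8(a), there are therefore $w_\varepsilon\to u$ in $L^1(U)$ with
$$S[\zeta\psi_0^\ell](w_\varepsilon)\le F_\varepsilon(u_\varepsilon)+C\eta+o(1).\tag{6.3}$$
Here $C$ may depend on $U$ and $\ell$, but not on $\eta$.

For $\tau\in(0,1)$, let $w_\varepsilon^\tau$ equal $w_\varepsilon$ on $\{\zeta>\tau\}$ and $u$ on the rest of $\Omega$. By the coarea formula,
$$\int_0^1S[\psi_0](w^\tau_\varepsilon,\Omega)\,d\tau\le S[\zeta\psi_0](w_\varepsilon)+S[(1-\zeta)\psi_0](u,\Omega)+C\|\nabla\zeta\|_\infty\Delta(w_\varepsilon,u;U).$$
Choose $\tau_\varepsilon$ at which the integrand does not exceed its mean. Since $w_\varepsilon^{\tau_\varepsilon}\to u$, the definition of $F$, together with (5.2) and (6.3), gives
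$$F(u)\le\frac{1-\lambda_q}{\ell-\lambda_q}\Big(\lim F_\varepsilon(u_\varepsilon)+C\eta\Big)+S[(1-\zeta)\psi_0](u,\Omega).$$
Let $\eta\to0$, then $\zeta\uparrow\mathbf 1_\Omega$, then $\ell\uparrow1$. This proves $F(u)\le\lim F_\varepsilon(u_\varepsilon)$.

### 6.3. The upper bound

The Γ-limsup is lower semicontinuous. So it suffices to bound it by $S[\psi_0](u,\Omega)$ for $u\in BV(\Omega;Z)$.

Extend $u$ to an element of $\mathcal P$ with $P(u,\partial\Omega)=0$, and fix $\eta>0$. For large $i$, the weight $\zeta=\max\{1/i,\,1-i\operatorname{dist}(\cdot,\Omega)\}$ satisfies
$$S[\zeta\psi_0](u)\le S[\psi_0](u,\Omega)+\eta.$$
Apply Proposition 8(b), with $\ell=1$, to $\zeta(x_0)f$. We obtain a bounded family with $\Delta(v_\varepsilon,u)\to0$ and
$$G^1_\varepsilon(v_\varepsilon;\Omega)\le(1+\eta)\big(S[\psi_0](u,\Omega)+\eta\big)+o(1).\tag{6.4}$$

Let $\Pi:\mathbb R^m\to\mathbb R^m$ be bounded and Lipschitz, and equal to $z$ near each $z\in Z$. Let $\phi_\varepsilon$ be a standard mollifier of radius $\varepsilon$, and put
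$$u_\varepsilon=\Pi(v_\varepsilon*\phi_\varepsilon).$$
Since $\|v_\varepsilon*\phi_\varepsilon-v_\varepsilon\|_{L^1}\le C\varepsilon$, Chebyshev's inequality gives $|\{u_\varepsilon\ne v_\varepsilon\}|\le C\varepsilon$. In particular $u_\varepsilon\to u$ in $L^2(\Omega)$. Also $|\nabla u_\varepsilon|\le C/\varepsilon$ and $\int|\nabla u_\varepsilon|\le C$, so $\int|\nabla u_\varepsilon|^p\le C\varepsilon^{1-p}$.

We estimate the parts of $F_\varepsilon(u_\varepsilon)$.

* The potential term is at most $C\varepsilon^{1-sp}/L\le C\beta$.
* Pairs with $|x-y|\le\varepsilon$ contribute at most $CL^{-1}\varepsilon^{1-p}\int_0^\varepsilon r^{p-1-sp}\,dr\le C\beta$. Here we use $p-sp\to p-1>0$.
* Pairs with $|x-y|\ge1$ contribute at most $C/L\le C\beta$.
* For the remaining pairs, replacing $u_\varepsilon$ by $v_\varepsilon$ costs at most $C\varepsilon\cdot\varepsilon^{-sp}/L\le C\beta$.

Hence $F_\varepsilon(u_\varepsilon)\le G^1_\varepsilon(v_\varepsilon;\Omega)+o(1)$. Use (6.4) and let $\eta\to0$.

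The last assertion of (ii) is the relaxation case of Theorem A. This completes the proof of Theorem 1. ∎

### 6.4. Proof of Corollary 3

Put $s=\sigma/p$ and $\varepsilon=\exp(-(1-\sigma)^{-2})$. Then $\varepsilon^{1-\sigma}\to0$, so
$$(1-\sigma)L\to1,\qquad\mu((\delta_k,1))\to\lambda_k.$$
On $Z$-valued functions, the functional of Corollary 3 is therefore $(1+o(1))F_\varepsilon$. The lower bound follows from Theorem 1.

For the upper bound, use the partitions $v_\varepsilon$ of (6.4) without mollifying them. By (3.2), pairs with $|x-y|\le\varepsilon$ contribute at most $C\varepsilon^{1-\sigma}P(v_\varepsilon)\to0$. Pairs with $|x-y|\ge1$ contribute $O(1-\sigma)$. We conclude as in §6.3. ∎

## References

[AB] L. Ambrosio, A. Braides, *Functionals defined on partitions in sets of finite perimeter, I and II*, J. Math. Pures Appl. 69 (1990), 285–305 and 307–333.

[ABS] G. Alberti, G. Bouchitté, P. Seppecher, *Un résultat de perturbations singulières avec la norme $H^{1/2}$*, C. R. Acad. Sci. Paris Sér. I 319 (1994), 333–338.

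[AFL] R. Alicandro, G. Fusco, C. Leone, *Nonlocal-to-local variational limits of energies on partitions*, arXiv:2610.23389.

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[B1] A. Braides et al., *Homogenization and averaging in the Bourgain–Brezis–Mironescu limit*, arXiv:2609.21933.

[B2] A. Braides, S. Mannella, M. Picerni, A. J. A. Schiavoni Piazza, *Homogenization of Gagliardo seminorms: the global picture*, arXiv:2611.41499.

[BK] A. Braides, A. Z. U. Komilov, *Homogenization in fractional phase transitions at the critical scale*, arXiv:2606.08134.

[BR] A. Bach, M. Ruf, *Stochastic homogenization of functionals defined on finite partitions*, arXiv:2303.14024.

[CGM] S. Conti, A. Garroni, S. Müller, *Singular kernels, multiscale decomposition of microstructure, and dislocation models*, Arch. Ration. Mech. Anal. 199 (2011), 779–819.

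[P] M. Picerni, *Analysis for non-local phase transitions close to the critical exponent $s=\frac12$*, arXiv:2502.04145.

[SV] O. Savin, E. Valdinoci, *Γ-convergence for nonlocal phase transitions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 29 (2012), 479–500.
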